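# Separation for Schrödinger operators: necessary and sufficient conditions, and optimal counterexamples to Simon's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perelmuter recently disproved Simon's conjecture that $-\Delta+V$ is separated whenever $d\ge5$ and $V\ge 0$ is radial and bounded away from the origin. We determine exactly which radial potentials are separated in these dimensions. We also give an explicit condition on $V$ that is necessary and sufficient for separation at large coupling. It yields smooth, radially decreasing counterexamples below any decreasing majorant that is not $O(|x|^{-2})$, which is optimal. The main tool is a local testing theorem for arbitrary nonnegative potentials. It characterizes $L^p$-separation when $p>d/2$, and it determines the range of separation exponents, up to the endpoint, in every dimension.

## 1. Introduction

Throughout, $1<p<\infty$. A *potential* is a measurable function $V\ge0$ on $\mathbb R^d$ that is locally integrable on $\mathbb R^d\setminus\{0\}$ (on all of $\mathbb R$ if $d=1$). Let $H=-\Delta\dotplus V$ be the form sum, with form domain $H^1\cap L^2(V\,dx)$, and put $G=(H+1)^{-1}$. The operator $G$ preserves positivity and is a contraction on every $L^p$.

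We call $V$ **$p$-separated** if $VG$ is bounded on $L^p(\mathbb R^d)$. By the closed graph theorem, $2$-separation is the Everitt–Giertz separation property $\mathcal D(H)\subset \mathcal D(V)$, that is, $\mathcal D(H)=H^2\cap\mathcal D(V)$.

Let $\mathcal S$ be the class of radial potentials that are bounded on every closed set avoiding $0$. Simon [16] conjectured that $-\Delta+V$ is closed on $H^2\cap \mathcal D(V)$ for $d\ge5$ and $V\in\mathcal S$. This operator is essentially self-adjoint [13, Theorem X.30], so the conjecture says that every $V\in\mathcal S$ is $2$-separated.

### Previous results

* **Counterexamples.** Simon [16] showed that the statement fails for $d=4$. Perelmuter [12] disproved it for all $d\ge5$ with a potential $V\in\mathcal S\cap L^1$. His potential lives on thin shells, where it has size $|x|^{1-d}$. It lies in $L^q$ only for $q<2$.
* **Sufficient conditions.** The operator $VG$ is always bounded on $L^1$ (Kato [8]). For $p>1$, various regularity conditions suffice, such as $|\nabla V|\le\gamma V^{3/2}$ with $\gamma$ small; see [4, 6, 7, 11]. So does the reverse Hölder condition $RH_p$, by Shen [15] and Auscher–Ben Ali [3]; see [2] for a recent extension.
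* **Weak $L^{d/2}$.** For $p<d/2$, O'Neil's inequalities [10] give
$$\|g\,(-\Delta)^{-1}f\|_p\le C\|g\|_{L^{d/2,\infty}}\|f\|_p. \tag{1.1}$$
Hence every potential in $L^{d/2,\infty}+L^\infty$ is $p$-separated.
* **Ordinary differential operators.** Here the Green function factorizes, and weighted Hardy inequalities give criteria in terms of a global fundamental system of solutions; see Chernyavskaya–Shuster [5].

### New results

The first theorem is the optimal form of the counterexample.

**Theorem 1.** *Let $d\ge2$, and let $\Phi:(0,1]\to[0,\infty)$ be nonincreasing with $\limsup_{r\to0}r^2\Phi(r)=\infty$. There is a radial, radially nonincreasing $V\in C^\infty(\mathbb R^d\setminus\{0\})$, supported in the unit ball and satisfying $0\le V(x)\le\Phi(|x|)$ there, such that $\lambda V$ is not $p$-separated for any $\lambda>0$ and any $p>1$.*

Taking $\Phi(r)=r^{-2}\log(e/r)$ gives a counterexample in $L^q$ for every $q<d/2$. For $d\ge5$ the hypothesis on $\Phi$ cannot be weakened, because $V\le C|x|^{-2}$ implies $2$-separation by (1.1).

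One can also take for $\Phi$ the profile of a symmetric decreasing rearrangement. Thus, for $d\ge5$, Simon's conjecture holds within a rearrangement-invariant Banach function space if and only if that space is contained in $L^{d/2,\infty}+L^\infty$.

To state the criteria, let $U$ be a bounded open set. Its *torsion function* $\tau_U\in H_0^1(U)\cap L^2(V\,dx)$ is the weak solution of
$$-\Delta\tau_U+V\tau_U=1\quad\text{in }U.$$
Taking the supremum over balls, put
$$K_p(V)=\sup_{\operatorname{diam}B\le1}\Big(\frac1{|B|}\int_B(V\tau_B)^p\,dx\Big)^{1/p}.$$

**Theorem 2.** *Let $d\ge1$ and let $V$ be any potential.*

*(a) $K_p(V)<\infty$ if and only if $VG$ is bounded from the Lorentz space $L^{p,1}$ to $L^p$. In that case $V$ is $q$-separated for all $1<q<p$.*

*(b) Suppose that $p>d/2$, or that $p<d/2$ and $V$ is radial. Then $V$ is $p$-separated if and only if $K_p(V)<\infty$.*

*(c) The hypotheses in (b) are sharp. For every $1<p\le d/2$ there is a potential with $K_p(V)<\infty$ that is not $p$-separated. If $p=d/2$, it can be taken radial.*

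For $p=2$, part (b) covers all potentials when $d\le3$ and all radial potentials when $d\ge5$. For nonradial $V$ and $p\le d/2$, part (a) determines the range of separation exponents except for its endpoint, which we do not characterize.

In Simon's setting the criterion becomes one-dimensional. Call $I=(a,b)\subset(0,\infty)$ *admissible* if $|I|\le\min(a,1)$. Let $\tau_I$ be the torsion function of the shell $S_I=\{x:|x|\in I\}$. We identify radial functions with their profiles.

**Theorem 3.** *Let $1<p<d/2$ and let $V$ be a radial potential.*

*(a) $V$ is $p$-separated if and only if*
$$\sup_{I\text{ admissible}}\ \frac1{|I|}\int_I(V\tau_I)^p\,dr<\infty.$$

*(b) $\lambda V$ is $p$-separated for some $\lambda>0$, equivalently for all large $\lambda$, if and only if*
$$\sup\Big\{|I|^{2p-1}\int_IV^p\,dr\ :\ I\text{ admissible},\ \ |I|\int_IV\,dr\le1\Big\}<\infty. \tag{E}$$

*(c) There is $\lambda_*\in[0,\infty]$ such that $\lambda V$ is $p$-separated for $\lambda>\lambda_*$ and is not $p$-separated for $0<\lambda<\lambda_*$. Every value of $\lambda_*$ in $[0,\infty]$ occurs for some $V\in\mathcal S$.*

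Condition (E) involves no solutions of the equation. Part (c) shows that the coupling constant cannot be dropped from (b). To my knowledge, all three theorems are new.

Testing on cubes goes back to Sawyer [14], and Theorem 2(a) is analogous to the Lorentz-space trace theorem of Korobkov–Kristensen [9]. The difficulty here is that we have no pointwise lower bounds for the kernel of $G$, and no scale-invariant Harnack inequality for $H$. Lemma 4 and the dichotomy in Lemma 6 replace them. The intervals in Section 4.3 are a version of Otelbaev's averaging scale; see [5, 11].

## 2. Preliminaries

Write $W=V+1$, and let $\langle g\rangle_E$ be the average of $g$ over $E$. For a cube $Q$ of side $\ell(Q)$, let $\kappa Q$ be the concentric open cube of side $\kappa\ell(Q)$. Let $\mathcal M$ be the uncentered maximal operator over cubes, and put $\mathcal M_sg=(\mathcal M|g|^s)^{1/s}$. In Sections 2 and 3, implicit constants depend only on $d$ and $p$.

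For an open set $U$ put
$$\mathcal Q(U)=H^1_0(U)\cap L^2(W\,dx),\qquad \mathfrak a(u,\varphi)=\int\nabla u\cdot\nabla\varphi+Wu\varphi.$$
Define $G_Uf\in\mathcal Q(U)$ by $\mathfrak a(G_Uf,\varphi)=\int_U f\varphi$ for all $\varphi\in\mathcal Q(U)$, and extend it by zero. Thus $G=G_{\mathbb R^d}$. For bounded $U$, let $G_U^0$ be the Dirichlet Green operator of $-\Delta$.

For $f\ge0$, the weak maximum principle gives
$$0\le G_Uf\le G_{U'}f\quad(U\subset U'),\qquad G_Uf\le G^0_Uf,\qquad Gf\le(-\Delta)^{-1}f\quad(d\ge3).$$
It also shows that $G_Uf$ decreases when $V$ increases, and that $\tau_U$ increases with $U$.

Comparison with the supersolutions $(t^2-|x-x_0|^2)/(2d)$ and $(|I|^2-(r-a)^2)/2$ gives
$$\tau_{B(x_0,t)}\le t^2,\qquad \tau_I\le|I|^2. \tag{2.1}$$
Since $\tau_U=G_U(1+\tau_U)$, we have
$$G_U1\le\tau_U\le2G_U1\le 2G1_U\qquad\text{whenever }\tau_U\le1. \tag{2.2}$$

The possible singularity of $V$ at the origin is harmless. Suppose that $0\le u\in\mathcal Q(\mathbb R^d)$, $f\in L^2$, and $\mathfrak a(u,\varphi)=\int f\varphi$ for all $\varphi\in\mathcal Q(U)$. Then
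$$Wu\in L^1_{\rm loc}(U),\qquad -\Delta u+Wu=f\ \text{ in the sense of distributions on }U. \tag{2.3}$$
This is immediate if $d=1$. If $d\ge2$, take smooth $0\le\chi_n\le1$, equal to $1$ near $0$, with $\chi_n\to0$ in $H^1$ and almost everywhere. Test with $(1-\chi_n)\varphi$, where $\varphi\in C_c^\infty(U)$. Fatou's lemma gives the integrability, and dominated convergence then gives the equation.

Testing (2.3) for $u=Gf$ against cutoffs $\chi(x/R)$ and letting $R\to\infty$ gives Kato's bound
$$\|WGf\|_1\le\|f\|_1. \tag{2.4}$$

By a *solution in $U$* we mean a function $v\in\mathcal Q(\mathbb R^d)$ with $\mathfrak a(v,\varphi)=0$ for all $\varphi\in\mathcal Q(U)$. Nonnegative solutions are subharmonic in $U$ by (2.3).

**Lemma 4.** *Let $Q$ be a cube of side $\ell$, let $A_Q=3Q\setminus2Q$, and let $v\ge0$ be a solution in $5Q$. Then*
$$v\lesssim \ell^{-2}\langle v\rangle_{4Q}\;G_{5Q}1_{A_Q}\qquad\text{a.e. on }2Q.$$

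*Proof.* By subharmonicity, $m:=\operatorname{ess\,sup}_{3Q}v\lesssim\langle v\rangle_{4Q}$. Choose a smooth $0\le\eta\le1$ with $\eta=0$ on $2Q$, $\eta=1$ outside $\frac52Q$, and $|\Delta\eta|\lesssim\ell^{-2}$. Put
$$w=m\|\Delta\eta\|_\infty G_{5Q}1_{A_Q},\qquad \varphi=(v-m\eta-w)^+1_{3Q}.$$
The function $\varphi$ vanishes outside $\frac52Q$ and satisfies $0\le\varphi\le v$. Hence $\varphi\in\mathcal Q(5Q)$. The equations for $v$ and $w$ give
$$\int|\nabla\varphi|^2=-\int W(v-w)\varphi-m\|\Delta\eta\|_\infty\int_{A_Q}\varphi+m\int\varphi\,\Delta\eta.$$
The right side is at most $0$, because $v\ge w$ where $\varphi>0$ and $\Delta\eta$ vanishes off $A_Q$. So $\varphi=0$, and $v\le w$ on $2Q$. ∎

## 3. Proof of Theorem 2(a) and (b)

In both parts, the necessity of $K_p(V)<\infty$ follows from (2.2) by applying $VG$ to $1_B$. Assume from now on that $K:=1+K_p(V)<\infty$. By positivity and monotone convergence, it suffices to estimate $Wu$ for $u=Gf$, where $f\ge0$ is bounded and has compact support.

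### 3.1. A telescoping decomposition

Let $\ell_0$ be the largest power of $2$ with $5\sqrt d\,\ell_0\le1$. Let $\mathscr P$ be the family of dyadic cubes of side $\ell_0$, and $\mathscr D$ the family of dyadic cubes of smaller side. The parent $\widehat Q$ of $Q$ satisfies $5Q\subset5\widehat Q\subset11Q$.

For $Q\in\mathscr P\cup\mathscr D$ put $\theta_Q=G_{5Q}1$. Comparison with the ball circumscribed about $5Q$ gives
$$\|W\theta_Q\|_p\lesssim K|Q|^{1/p}. \tag{3.1}$$
By Lemma 4, every solution $v\ge0$ in $5Q$ therefore satisfies
$$\|Wv\|_{L^p(2Q)}\lesssim K|Q|^{1/p}\ell(Q)^{-2}\langle v\rangle_{4Q}. \tag{3.2}$$

Define $u_Q=G_{5Q}f$ and $v_Q=u-u_Q$. For $Q\in\mathscr D$ define
$$\delta_Q=u_{\widehat Q}-u_Q=v_Q-v_{\widehat Q}.$$
Both $v_Q$ and $\delta_Q$ are nonnegative solutions in $5Q$. Since $u_Q\lesssim\ell(Q)^2\|f\|_\infty$, telescoping gives
$$u=v_0+\sum_{Q\in\mathscr D}\delta_Q1_Q,\qquad\text{where } v_0=\sum_{P\in\mathscr P}v_P1_P. \tag{3.3}$$
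By (3.2) and the bounded overlap of the cubes $4P$,
$$\|Wv_0\|_p\lesssim K\|u\|_p\le K\|f\|_p. \tag{3.4}$$

For $Q\in\mathscr D$ let
$$a_Q=\max\{\langle f\rangle_{5\widehat R}:R\in\mathscr D,\ R\supseteq Q\}.$$
Then $a_Q\le\mathcal Mf$ on $Q$, and $a_R\le a_Q$ when $R\supseteq Q$.

The operator $G^0_{5\widehat Q}$ is symmetric and $G^0_{5\widehat Q}1\lesssim\ell(Q)^2$. Hence $\langle\delta_Q\rangle_{4Q}\lesssim\langle u_{\widehat Q}\rangle_{5\widehat Q}\lesssim\ell(Q)^2a_Q$, and Lemma 4 yields
$$\delta_Q\lesssim a_Q\,G_{5Q}1_{A_Q}\quad\text{on }Q.$$

If $x\in Q$ and $y\in A_Q$, then $\ell(Q)/2\le|x-y|_\infty\le2\ell(Q)$. So the sets $A_Q$ have overlap at most three along any chain of nested dyadic cubes. Also $G_{5Q}\le G_{5F}$ when $Q\subseteq F$. Summing along chains, we obtain
$$\sum_{Q\subseteq F,\ a_Q\le t}\delta_Q1_Q\lesssim t\,\theta_F1_F\qquad(F\in\mathscr D,\ t>0). \tag{3.5}$$

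For $k\in\mathbb Z$ let
$$\mathscr C_k=\{Q\in\mathscr D:2^{k-1}<a_Q\le2^k\},\qquad\Omega_k=\{\mathcal Mf>2^{k-1}\}.$$
Every cube of $\mathscr C_k$ lies in $\Omega_k$. Cubes with $a_Q=0$ contribute nothing to (3.3).

### 3.2. Proof of (a)

Apply (3.5) and (3.1) on the maximal cubes of $\mathscr C_k$, which are disjoint. This gives
$$\Big\|W\sum_{Q\in\mathscr C_k}\delta_Q1_Q\Big\|_p\lesssim K2^k|\Omega_k|^{1/p}.$$
Moreover $\sum_k2^k|\Omega_k|^{1/p}\lesssim\|\mathcal Mf\|_{L^{p,1}}\lesssim\|f\|_{L^{p,1}}$. Together with (3.3) and (3.4), this proves
$$\|Wu\|_p\lesssim K\|f\|_{L^{p,1}}.$$
Marcinkiewicz interpolation with (2.4) gives boundedness on $L^q$ for $1<q<p$. ∎

### 3.3. Light and heavy cubes

We treat the two cases of (b) together, with the following notation.

* **Case 1: $p>d/2$.** Call every cube *regular*. Put $\widetilde Q=Q$ and $W_*=W$.
* **Case 2: $p<d/2$ and $V$ is radial.** Call $Q$ *regular* if $\operatorname{dist}(Q,0)\ge\ell(Q)$. Put $\widetilde Q=\{x\in2Q:|x|=|y|\text{ for some }y\in Q\}$ and $W_*=W+|x|^{-2}$.

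In both cases $Q\subset\widetilde Q\subset2Q$. Using (1.1) in Case 2, we also have
$$\|W_*u\|_p\lesssim\|Wu\|_p+\|f\|_p. \tag{3.6}$$

**Lemma 5.** *There is $s=s(d,p)\in(1,p)$ with the following property. If $Q$ is regular, $g\ge0$, and $w\ge0$ (with $w$ radial in Case 2), then*
$$\|w\,G^0_{11Q}g\|_{L^p(\widetilde Q)}\lesssim\ell(Q)^2\langle g^s\rangle_{11Q}^{1/s}\,\|w\|_{L^p(\widetilde Q)}.$$

*Proof.* By dilation we may assume $\ell(Q)=1$. In Case 1, choose $\max(1,d/2)<s<p$. Then $G^0_{11Q}$ maps $L^s$ to $L^\infty$, which proves the claim.

In Case 2 we have $d\ge3$, and the kernel of $G^0_{11Q}$ is at most $C|x-y|^{2-d}$. Let $\Sigma$ be a sphere centered at $0$ that meets $Q$. Its radius is at least $1$, so $\Sigma\cap2Q$ has area comparable to $1$. The normalized surface measure $\nu$ on $\Sigma\cap 2Q$ therefore satisfies $\nu(B(z,t))\lesssim t^{d-1}$ for all $z$ and $t$.

Fix $1<\gamma<\min\big(p,\frac{d-1}{d-2}\big)$. The kernel is bounded in $L^\gamma(d\nu(x))$ uniformly in $y$, and in $L^\gamma(11Q,dy)$ uniformly in $x$. Young's inequality for integral operators gives
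$$\|G^0_{11Q}g\|_{L^p(\nu)}\lesssim\|g\|_{L^s(11Q)},\qquad \frac1s=1+\frac1p-\frac1\gamma,$$
and $1<s<p$. Since $w$ is constant on each such sphere, integration in the radius proves the lemma. ∎

Let $C_1=C_1(d,p)$ be the constant chosen in the next proof. Call $Q\in\mathscr D$ *light* if it is regular and
$$\ell(Q)^2\|W\|_{L^p(\widetilde Q)}\le C_1K|Q|^{1/p}.$$
Otherwise call $Q$ *heavy*. On heavy cubes, solutions satisfy a reverse Hölder inequality.

**Lemma 6.** *If $Q$ is heavy and $v\ge0$ is a solution in $5Q$, then*
$$\|Wv\|_{L^p(Q)}\lesssim K|Q|^{1/p}\langle(W_*v)^s\rangle_{5Q}^{1/s}.$$

*Proof.* Put $\ell=\ell(Q)$, $m=\langle v\rangle_{4Q}$ and $X=\langle(W_*v)^s\rangle_{5Q}^{1/s}$. We may assume $X<\infty$. By (3.2), it suffices to show that $m\lesssim\ell^2X$. If $Q$ is not regular, this holds because $W_*\gtrsim\ell^{-2}$ on $5Q$.

Suppose that $Q$ is regular. By (2.3), the function $h=v+G^0_{5Q}(Wv)$ is harmonic in $5Q$, and $h\ge v\ge0$. The classical Harnack inequality gives $m\lesssim h$ on $2Q$.

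Multiply this inequality by $w=\min(W,n)$ and take norms in $L^p(\widetilde Q)$. By (3.2), and by Lemma 5 with $g=Wv1_{5Q}$,
$$m\|w\|_{L^p(\widetilde Q)}\le C_2K|Q|^{1/p}\ell^{-2}m+C_2\ell^2X\|w\|_{L^p(\widetilde Q)},$$
where $C_2=C_2(d,p)$. Choose $C_1=2C_2$. Since $Q$ is heavy, for large $n$ the first term on the right is at most half the left side. Hence $m\le2C_2\ell^2X$. ∎

### 3.4. Proof of (b)

By (a), the number $N=\|Wu\|_p$ is finite. Telescope the $p$-th powers, using $v_Q^p-v_{\widehat Q}^p\le p\,\delta_Qv_Q^{p-1}$. This gives
$$N^p\le\|Wv_0\|_p^p+p\sum_{Q\in\mathscr D}\int_QW^p\delta_Qv_Q^{p-1}. \tag{3.7}$$

*Light cubes.* Let $F$ be a maximal light cube. On $F$ we have $\sum_{Q\subseteq F}\delta_Q1_Q=u_{\widehat F}\le G^0_{11F}f$. Lemma 5 and lightness give
$$\|Wu_{\widehat F}\|_{L^p(F)}\lesssim K|F|^{1/p}\langle f^s\rangle_{11F}^{1/s}\le K\|\mathcal M_sf\|_{L^p(F)}.$$
The maximal light cubes are disjoint, $v_Q\le u$, and $s<p$. By Hölder's inequality and the maximal theorem, the light cubes contribute at most $CK\|f\|_pN^{p-1}$ to (3.7).

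*Heavy cubes.* Let $\mathscr F_k$ be the family of cubes that are maximal among the heavy cubes of $\mathscr C_k$. For fixed $k$ they are disjoint and lie in $\Omega_k$.

Let $F\in\mathscr F_k$, and let $Q\in\mathscr C_k$ with $Q\subseteq F$. Every $R$ with $Q\subseteq R\subseteq F$ has $a_R\le2^k$. So (3.5) gives
$$v_Q=v_F+\sum_{Q\subseteq R\subsetneq F}\delta_R\lesssim v_F+2^k\theta_F\quad\text{on }Q.$$
Now use (3.5) once more, followed by Hölder's inequality, (3.1), and Lemma 6 applied to $v_F\le u$:
$$\begin{aligned}
\sum_{Q\in\mathscr C_k,\ Q\subseteq F}\int_QW^p\delta_Qv_Q^{p-1}
&\lesssim\int_F2^kW\theta_F\,\big(Wv_F+2^kW\theta_F\big)^{p-1}\\
&\lesssim K^p|F|\Big(2^{kp}+2^k\inf_F\big(\mathcal M_s(W_*u)\big)^{p-1}\Big).
\end{aligned}$$
We have $\sum_k2^{k}1_{\Omega_k}\lesssim\mathcal Mf$ and $\sum_k2^{kp}1_{\Omega_k}\lesssim(\mathcal Mf)^p$. Summing over $F$ and $k$, the heavy cubes therefore contribute at most a constant times
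$$K^p\int\Big[(\mathcal Mf)^p+\mathcal Mf\,\big(\mathcal M_s(W_*u)\big)^{p-1}\Big]\lesssim K^p\big(\|f\|_p^p+\|f\|_p\|W_*u\|_p^{p-1}\big).$$

Combining these bounds with (3.4), (3.6) and (3.7), we obtain
$$N^p\lesssim K^p\big(\|f\|_p^p+\|f\|_pN^{p-1}\big).$$
Since $N<\infty$, it follows that $N\lesssim K^p\|f\|_p$. ∎

## 4. Radial potentials

In this section, constants may depend on $V$, but never on the interval or ball under consideration.

### 4.1. Proof of Theorem 3(a)

The weight $r^{d-1}$ is comparable to a constant on each admissible interval. Necessity therefore follows from (2.1) and (2.2) by applying $VG$ to $1_{S_I}$.

For sufficiency, by Theorem 2(b) it is enough to show that $K_p(V)<\infty$. Let $B=B(x_0,t)$ with $t\le1/2$.

Suppose first that $|x_0|\ge3t$. Then $I=(|x_0|-t,|x_0|+t)$ is admissible and $\tau_B\le\tau_I$. Hence
$$\int_B(V\tau_B)^p\,dx\lesssim t^{d-1}\int_I(V\tau_I)^p\,dr\lesssim t^d.$$

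Now suppose that $|x_0|<3t$. Cover $B(0,4t)\setminus\{0\}$ by dyadic Whitney cubes $Q$ with $\ell(Q)\approx\operatorname{dist}(Q,0)$. Take the Whitney constant so small that $\ell(Q)\le t$ and that the ball circumscribed about $5Q$ falls under the first case. There are $O(1)$ cubes of each side length, and the first case gives $\|WG_{5Q}1\|_p^p\lesssim|Q|$.

Since $d\ge3$, the function $u=G1_B$ satisfies $u\lesssim t^2$. Lemma 4, applied to $u-G_{5Q}1_B$, shows that $u\lesssim(t/\ell(Q))^2G_{5Q}1$ on $Q$. Since $\tau_B\le2u$ and $d>2p$,
$$\int_B(V\tau_B)^p\,dx\lesssim t^{2p}\sum_Q\ell(Q)^{d-2p}\lesssim t^d.\qquad∎$$

### 4.2. Necessity of (E)

This half of Theorem 3(b) holds in a wider range.

**Proposition 7.** *Let $d\ge2$ and $1<p<\infty$. If $V$ is radial and $\lambda V$ is $p$-separated for some $\lambda>0$, then (E) holds.*

*Proof.* Here $W=1+\lambda V$, the resolvent $G$ is that of $\lambda V$, and constants may depend on $\lambda$. Let $I=(a,b)$ be admissible, with $\ell=|I|$ and $\ell\int_IV\le1$.

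Put $f=1_{S_I}$ and $u=Gf$. This function is radial and nonnegative. On $J=(a-\ell/2,b+\ell/2)$ we have $r\approx a$, so separation gives
$$\int_J(Wu)^p\,dr\lesssim\ell. \tag{4.1}$$
It therefore suffices to prove that $u\gtrsim\ell^2$ on all of $I$.

Put $\xi=\int_a^r(a/\rho)^{d-1}d\rho$ and $y(\xi)=u(r)$. Then
$$y''=qy-g,\qquad q=(r/a)^{2d-2}W,\qquad g=(r/a)^{2d-2}f.$$
The interval $I$ becomes $(0,L)$ with $L\approx\ell$. The image of $J$ contains $[-cL,(1+c)L]$ for some $c=c(d)\in(0,1/4)$. We have $g\ge1$ on $(0,L)$, and
$$L\int_0^Lq\,d\xi\lesssim1,\qquad\int_{-cL}^{(1+c)L}|y''|^p\,d\xi\lesssim L. \tag{4.2}$$

Let $y_1$ and $y_2$ solve $z''=qz$ with $y_1(0)=y_2(L)=0$ and $y_1'(0)=-y_2'(L)=1$. On $[0,L]$ we have $y_1\ge\xi$ and $y_2\ge L-\xi$. Their Wronskian has absolute value $y_1(L)$, and Gronwall's inequality gives $y_1(L)\le L\exp(L\int_0^Lq)\lesssim L$.

So the Dirichlet Green function of $-d^2/d\xi^2+q$ on $(0,L)$ is at least a constant multiple of the free one. Since $y\ge0$ at the endpoints,
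$$y(\xi)\ge c_1\xi(L-\xi)\qquad(0\le\xi\le L).$$

It remains to improve this bound near the endpoints. Let $\xi\in[0,L]$ and $0<\eta\le cL$. One of the points $\xi\pm\eta$ lies in $[\eta,L-\eta]$, and $y\ge0$ at the other. By Taylor's formula, Hölder's inequality and (4.2),
$$\tfrac12c_1\eta L\le y(\xi+\eta)+y(\xi-\eta)\le2y(\xi)+\eta\int_{\xi-\eta}^{\xi+\eta}|y''|\le2y(\xi)+C\eta L(\eta/L)^{1-1/p}.$$
Taking $\eta/L$ to be a sufficiently small constant gives $y(\xi)\gtrsim L^2$. Now (4.1) gives $\ell^{2p-1}\int_IV^p\lesssim1$. ∎

### 4.3. Sufficiency of (E)

The resolvent decreases as the potential increases. So if $\lambda V$ is $p$-separated, then so is $\mu V$ for every $\mu>\lambda$. It remains to show that (E) gives one such $\lambda$.

**Step 1: a partition.** Put $Z=V+1+r^{-2}$. Suppose that $I=(a,b)$ satisfies $|I|\int_IZ\le\frac12$. Then $|I|\le1$ and $(b-a)^2\le ab/2$, so $b\le2a$ and $I$ is admissible. Hence (E) implies
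$$|I|\int_IZ\le\tfrac12\quad\Longrightarrow\quad\int_IZ^p\lesssim|I|^{1-2p}. \tag{4.3}$$

Starting at $r=1$ and moving in both directions, partition $(0,\infty)$ into consecutive intervals $I_j$, $j\in\mathbb Z$, whose lengths $\ell_j$ satisfy
$$\ell_j\int_{I_j}Z=\tfrac18.$$
This is possible because $Z$ is locally integrable on $(0,\infty)$ and $Z\ge1+r^{-2}$. Each $I_j$ is admissible.

Adjacent intervals have comparable lengths. To see this, suppose that $|i-j|=1$ and $\ell_i\le\ell_j$. Choose an interval $J\subset I_i$ adjacent to $I_j$ with $\int_JZ=1/(8\ell_j)$. Then (4.3) applies to $I_j\cup J$, and Hölder's inequality gives
$$\frac1{8\ell_j}\lesssim|J|^{1-1/p}\ell_j^{1/p-2}.$$
Thus $\ell_i\ge|J|\gtrsim\ell_j$. Fix $A\ge1$ such that $\ell_{j\pm1}\le A\ell_j$ for all $j$.

**Step 2: a pointwise bound.** Let $\lambda\ge1$, let $I$ be any admissible interval, and put
$$u=\big((-\Delta\dotplus\lambda Z)+1\big)^{-1}1_{S_I}.$$
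This function is radial and continuous for $r>0$. It satisfies $0\le u\le1$ and $-\Delta u+\lambda Zu\le1$. Let $m_j$ and $M_j$ be its minimum and maximum on $\overline{I_j}$. Constants in this step do not depend on $\lambda$.

Choose a radial cutoff $0\le\chi\le1$ that equals $1$ on $I_j$, is supported in $I_{j-1}\cup I_j\cup I_{j+1}$, and satisfies $|\Delta\chi|\lesssim\ell_j^{-2}$. The radius varies by a factor of at most $8$ on this union. Testing the differential inequality against $\chi$ gives
$$\frac{\lambda m_j}{\ell_j}\lesssim\ell_j+\frac1{\ell_j}\max_{|i-j|\le1}M_i.$$

Next apply the maximum principle for $-\Delta u\le1$ on the shell between minimum points of $u$ in $\overline{I_{j-1}}$ and $\overline{I_{j+1}}$. With the barrier used for (2.1), it gives
$$M_j\le\max(m_{j-1},m_{j+1})+C\ell_j^2.$$
Together these two estimates yield
$$M_j\le C_3\ell_j^2+\frac{C_3}\lambda\max_{|i-j|\le2}M_i.$$
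Fix $\lambda\ge\max(1,2C_3A^4)$. Iterating $n$ times and using $M_i\le1$, we obtain
$$M_j\le C_3\ell_j^2\sum_{k<n}(C_3A^4/\lambda)^k+(C_3/\lambda)^n.$$
Letting $n\to\infty$ gives $M_j\le2C_3\ell_j^2$.

**Step 3: the shell test.** Let $\tau_I$ be the torsion function for the potential $\lambda V$. By (2.1) and admissibility,
$$(-\Delta+\lambda Z+1)\tau_I=1+(1+\lambda+\lambda r^{-2})\tau_I\le2+2\lambda\quad\text{in }S_I.$$
Hence $\tau_I\le(2+2\lambda)u$. By Step 2 and (2.1), $\tau_I\lesssim\min(|I|,\ell_j)^2$ on $I_j$.

All but at most two of the intervals $I_j$ that meet $I$ are contained in $I$. So (4.3) gives
$$\int_I(V\tau_I)^p\,dr\lesssim\sum_{I_j\cap I\ne\emptyset}\min(|I|,\ell_j)^{2p}\ell_j^{1-2p}\le\sum_{I_j\cap I\ne\emptyset}\min(|I|,\ell_j)\le3|I|.$$
By Theorem 3(a), $\lambda V$ is $p$-separated. This completes the proof of Theorem 3(b). ∎

## 5. The examples

### 5.1. Proof of Theorem 1

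Put $R_1=1$. For $n\ge2$ choose $R_n>0$ inductively, writing $h_n=nR_n^{-2}$, so that
$$R_n\le\tfrac12R_{n-1},\qquad R_n^2\Phi(R_n)\ge n2^n,\qquad \sum_{2\le k<n}h_k\le R_n^{-2}.$$
Let $w_n=R_n/(2n)$. Let $\psi_n$ be smooth and nonincreasing, equal to $1$ on $[0,R_n-w_n]$ and to $0$ on $[R_n,\infty)$. Define
$$V(r)=\sum_{n\ge2}h_n\psi_n(r).$$
The sum is locally finite for $r>0$. So $V$ is smooth there, nonincreasing, and supported in the unit ball. Moreover,
$$V(r)\le\sum_{n\ge2:\ R_n>r}2^{-n}\Phi(R_n)\le\Phi(r).$$

Consider $I_n=(R_n-2w_n,\ \frac32R_n-2w_n)$. It has length $R_n/2$, and its left endpoint is at least $R_n/2$. So it is admissible, and $\psi_k=0$ on $I_n$ for $k>n$. Therefore
$$|I_n|\int_{I_n}V\le\frac{R_n}2\Big(2w_nh_n+\frac{R_n}2R_n^{-2}\Big)=\frac34.$$
On the other hand, for every $p>1$,
$$|I_n|^{2p-1}\int_{I_n}V^p\ge(R_n/2)^{2p-1}w_nh_n^p=4^{-p}n^{p-1}\longrightarrow\infty.$$
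Thus (E) fails for every $p>1$, and Proposition 7 proves the theorem. ∎

### 5.2. Proof of Theorem 3(c)

The threshold $\lambda_*$ exists by the monotonicity noted in Section 4.3. Bounded potentials have $\lambda_*=0$, and Theorem 1 gives $\lambda_*=\infty$. Since $\lambda_*(cV)=\lambda_*(V)/c$, it suffices to find one $V\in\mathcal S$ with $0<\lambda_*<\infty$.

Let $r_n=4^{-n}$ and $0<\varepsilon_n\le r_n/8$ for $n\ge1$. Put
$$\rho(r)=\min\Big\{1,\ \inf_n\big(|r-r_n|+\varepsilon_n\big)\Big\},\qquad V=\rho^{-2}\in\mathcal S.$$
The function $\rho$ is $1$-Lipschitz. For an admissible $I$ put $m=\inf_I\rho$ and $z=|I|/m$. Then
$$|I|\int_IV\ge|I|\int_0^{|I|/2}\frac{dt}{(m+t)^2}=\frac{z^2}{2+z}.$$
If the left side is at most $1$, then $z\le2$, and so $|I|^{2p-1}\int_IV^p\le4^p$. Thus (E) holds and $\lambda_*<\infty$.

Now fix $1<\alpha<2-1/p$ and put $\lambda=\alpha(\alpha-1)$. For $|r-r_n|\le r_n/8$ we have $\rho(r)=|r-r_n|+\varepsilon_n$. The function
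$$\phi_n(t)=\frac{(\alpha-1)(1+|t|/\varepsilon_n)^\alpha+\alpha(1+|t|/\varepsilon_n)^{1-\alpha}}{2\alpha-1}$$
is $C^2$, is at least $1$, and solves $\phi_n''=\lambda(|t|+\varepsilon_n)^{-2}\phi_n$.

Fix a cutoff $\chi_n\in C_c^\infty(\frac78r_n,\frac98r_n)$, independent of $\varepsilon_n$ and equal to $1$ near $r_n$. Put
$$u_n=r^{(1-d)/2}\chi_n(r)\phi_n(r-r_n).$$
We have the identity $\Delta(r^{(1-d)/2}y)=r^{(1-d)/2}\big(y''-\frac{(d-1)(d-3)}{4r^2}y\big)$. It shows that the terms containing $V$ cancel in $(-\Delta+\lambda V+1)u_n$. Hence
$$\|(-\Delta+\lambda V+1)u_n\|_p\le C_n\varepsilon_n^{-\alpha},\qquad\|Vu_n\|_p\ge c_n\varepsilon_n^{1/p-2},$$
where $C_n,c_n>0$ do not depend on the sequence $(\varepsilon_k)$.

Since $\alpha<2-1/p$, we can choose $\varepsilon_n$ so small that the second norm exceeds $n$ times the first. Then $\lambda V$ is not $p$-separated, so $\lambda_*>0$. ∎

### 5.3. Proof of Theorem 2(c)

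We adapt the classical reason why a growth condition on balls does not imply a trace inequality; compare [1].

Let $1<p\le d/2$. Let $E$ be a compact Ahlfors regular set of dimension $d-2p$, for example a self-similar Cantor set. If $p=d/2$, take $E=\{0\}$. For $0<\varepsilon\le1$, the open $\varepsilon$-neighborhood $E_\varepsilon$ satisfies
$$|E_\varepsilon|\approx\varepsilon^{2p},\qquad|E_\varepsilon\cap B(x,t)|\lesssim\min(t^d,\varepsilon^{2p}t^{d-2p}).$$
So $V_\varepsilon=\varepsilon^{-2}1_{E_\varepsilon}$ satisfies $\|V_\varepsilon\|_p\approx1$ and $\|V_\varepsilon\|_{L^p(B(x,t))}\lesssim t^{d/p-2}$. It also satisfies
$$\|(-\Delta)^{-1}V_\varepsilon\|_\infty\lesssim\sum_{t\in2^{\mathbb Z}}\min\big((t/\varepsilon)^2,(t/\varepsilon)^{2-2p}\big)\lesssim1.$$

Choose smooth $0\le\chi_k\le1$, supported in $E_{2^{-k}}$ and equal to $1$ on $E_{2^{-k-1}}$, with $|\Delta\chi_k|\lesssim4^k$. The functions $\Delta\chi_k$ are nonzero on pairwise disjoint sets, and they are bounded in $L^p$. Also $\|\chi_k\|_p\lesssim4^{-k}$. Hence $\varphi_N=N^{-1}\sum_{k=1}^N\chi_k$ satisfies
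$$\|(1-\Delta)\varphi_N\|_p\lesssim N^{1/p-1}.$$

Choose $N_n$ so that $f_n=(1-\Delta)\varphi_{N_n}$ has $\|f_n\|_p\le4^{-n}$. Put $\varepsilon_n=2^{-N_n-1}$ and
$$V=c\sum_{n\ge1}2^{-n}V_{\varepsilon_n},$$
with $c>0$ so small that $(-\Delta)^{-1}V\le\frac12$. This potential lies in $L^p$, and it is radial if $p=d/2$. The bound on balls and (2.1) give $K_p(V)<\infty$.

Let $G_m$ be the resolvent for the potential $\min(V,m)$. The resolvent identity gives
$$G_mf_n=\varphi_{N_n}-G_m\big(\min(V,m)\varphi_{N_n}\big)\ge\varphi_{N_n}-\tfrac12.$$
By monotone convergence of forms, $G_mf_n\to Gf_n$ in $L^2$. So $Gf_n\ge\frac12$ on $E_{\varepsilon_n}$. Thus $\|VGf_n\|_p\gtrsim2^{-n}$ while $\|f_n\|_p\le4^{-n}$, and $V$ is not $p$-separated. ∎
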